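# Capacity of the Gaussian Two-Way Interference Channel to Within 37 Bits: the Sum Rates for All Gains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the forward and backward sum rates of the two-user Gaussian two-way interference channel to within 37 bits/s/Hz in each direction. The result holds for all eight complex channel gains, and all four nodes may adapt to what they hear. The region was previously known for the symmetric linear deterministic model. Our scheme turns each direction into a small finite-field network and runs two-stage feedback schemes on it, so that noise does not accumulate. A new Gaussian outer bound matches it. In particular, both directions can enjoy an unbounded feedback gain at the same time.

**Keywords:** two-way interference channel, feedback, constant gap, deterministic model.

## I. Introduction

Shannon [1] introduced the two-way channel, in which each terminal may adapt its input to its past outputs. Han [2] showed that this interaction does not help on the Gaussian point-to-point channel. Interference changes the picture: Suh and Tse [3] proved that feedback can raise the capacity of the Gaussian interference channel by an arbitrarily large number of bits. Their feedback links are noiseless and free. In a two-way system, feedback must cross a backward channel that is noisy, suffers interference and carries messages of its own.

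How much of the gain survives, and what does it cost the backward traffic? We answer this to within a constant. Each direction is summarized by three numbers, defined in Section II:

- $\mathsf C$, the sum capacity with perfect feedback;
- $\mathsf D$, the total strength of the direct links;
- $\mathsf E$, the Etkin–Tse–Wang bound [4].

Without interaction, a direction supports the sum rate $\min(\mathsf C,\mathsf D,\mathsf E)$ up to a constant. With interaction, the forward and backward sum rates $(R,\tilde R)$ are described, up to a constant, by

$$R\le \mathsf C,\qquad \tilde R\le\tilde{\mathsf C},\qquad R+\tilde R\le\min(\mathsf D+\tilde{\mathsf D},\ \mathsf E+\tilde{\mathsf E}).\tag{1}$$

Thus the two directions pool the limits $\mathsf D$ and $\mathsf E$. For example, let every cross link have strength $\lambda$ bits, the forward direct links strength $2\lambda$, and the backward direct links strength zero. Without interaction the rates are about $(2\lambda,0)$. With interaction they are about $(3\lambda,\lambda)$, which is what free feedback would give in both directions.

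Our starting point is the two-stage idea of [3]. Two symbols are first allowed to collide. Feedback then enables a second transmission that resolves the collision at one receiver and is harmless at the other. We arrange for that feedback to share dimensions with the backward messages.

Several works have studied feedback that is not free. Vahid, Suh and Avestimehr [5] treated rate-limited links, and Sahai et al. [6] compared feedback topologies. Suh, Wang and Tse [7] found interaction gains in the deterministic two-way channel. Cheng and Devroye [8] identified Gaussian cases in which adaptation gains at most a constant, in some regimes with only two nodes allowed to adapt. The closest work is that of Suh, Cho and Tse [9], who proved (1) for the *symmetric linear deterministic* model and left the Gaussian channel open. We know of no later solution. Section IV-D gives a detailed comparison.

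## II. Model

Nodes $1,2$ communicate with nodes $\tilde1,\tilde2$. Throughout, $k\in\{1,2\}$ and $j$ is the other index. At each time, node $\tilde k$ receives $Y_k$ and node $k$ receives $\tilde Y_k$:

$$Y_k=g_{kk}X_k+g_{kj}X_j+Z_k,\qquad \tilde Y_k=\tilde g_{kk}\tilde X_k+\tilde g_{kj}\tilde X_j+\tilde Z_k .$$

The eight gains are fixed complex numbers known to all nodes. The noises are independent $\mathcal{CN}(0,1)$, and each input has average power at most one.

Node $k$ has a message $W_k$ of rate $R_k$ for node $\tilde k$, which has a message $\tilde W_k$ of rate $\tilde R_k$ for node $k$. The four messages are independent and uniform. The input $X_{kt}$ is a function of $(W_k,\tilde Y_k^{t-1})$, and $\tilde X_{kt}$ is a function of $(\tilde W_k,Y_k^{t-1})$. Each node decodes from its outputs and its own message. Let $\mathcal C$ be the closure of the set of achievable pairs

$$(R,\tilde R)=(R_1+R_2,\ \tilde R_1+\tilde R_2).$$

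Logarithms are to base two. Put $\mathsf{SNR}_k=|g_{kk}|^2$, $\mathsf{INR}_k=|g_{jk}|^2$, and

$$n_k=\log\max(1,\mathsf{SNR}_k),\qquad m_k=\log\max(1,\mathsf{INR}_k),$$

$$a_k=(n_k-m_k)^+,\qquad c_k=\max(a_k,m_j),\qquad d_k=\max(n_k,m_j).$$

The three numbers in (1) are

$$\mathsf C=\min(a_1+d_2,\ a_2+d_1),\qquad \mathsf D=n_1+n_2,\qquad \mathsf E=c_1+c_2 .$$

A tilde denotes the same quantity for the backward direction. A direction is *weak* if $\mathsf E<\mathsf C$, *strong* if $\mathsf D<\mathsf C$, and *moderate* otherwise. The Appendix shows that it cannot be both weak and strong.

Our plan is to code first for a deterministic network, and then to build that network inside the Gaussian channel.

## III. A Deterministic Two-Way Network

The forward direction consists of the following components for each $k$. Each carries a vector over a finite field in every block, and its *width* is the rate of that vector.

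| Component | Inputs | $\tilde k$ receives | $\tilde j$ receives | Width |
|---|---|---|---|---|
| direct pipes | $s$ from $k$ | $s$ | nothing | $q_k,\ \gamma_k$ |
| cross pipe | $s$ from $k$ | nothing | $s$ | $x_k$ |
| Z-link at $\tilde k$ | $v$ from $k$; $u$ from $j$ | $u+v$ | $u$ | $w$ |
| neutralizing pipe | $s$ from $k$; $t$ from $j$, known to $\tilde j$ | $s+t$ | $s$ | $\nu_k$ |
| aligning pipe | $s$ from $k$; $t$ from $j$, known to $\tilde k$ | $s$ | $s+t$ | $\mu_k$ |

The backward direction has the same components, with its own widths. Define

$$b=2w+\sum_k(q_k+\gamma_k+\nu_k+\mu_k),\qquad x=\min(x_1,x_2),$$

$$\nu=\nu_1+\nu_2+|x_1-x_2|,\qquad \mu=\mu_1+\mu_2,$$

$$\Delta=\min(w,\ \tilde x+\tilde\nu)+\min(x,\ \tilde w+\tilde\mu),$$

and define the backward quantities symmetrically. Setting $u=t=0$ gives the rate $b$ without interaction.

**Theorem 1.** *In this network, zero-error schemes approach every nonnegative pair with*

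$$R\le b+w+x,\qquad \tilde R\le\tilde b+\tilde w+\tilde x,\qquad R+\tilde R\le b+\tilde b+\Delta+\tilde\Delta.$$

### A. Proof of Achievability

Widths can be divided among schemes, so we describe each scheme for one symbol. Schemes are repeated in a pipeline, which makes start-up costs negligible. We may also let forward and backward blocks alternate, since two interleaved copies of a scheme then occupy both directions at all times. A *round* is one forward block and one backward block.

The letters $A,B,F$ denote fresh forward symbols, and $\tilde A$ a fresh backward symbol. Every scheme can be mirrored by exchanging the users or the directions.

**Scheme 1: two stages on the Z-links.** On the Z-link at $\tilde k$, node $j$ sends $u=B$ and node $k$ sends $v=A$. Node $\tilde j$ obtains $B$, and node $\tilde k$ holds $A+B$.

Suppose that node $k$ now learns $B$. On the Z-link at $\tilde j$, it sends $u=B$ while node $j$ sends $v=F$. Node $\tilde k$ recovers $A$, and node $\tilde j$ recovers $F$. The two Z-links have delivered three symbols instead of two.

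Node $k$ can learn $B$ from a backward cross pipe out of $\tilde j$. Alternatively, $\tilde k$ can send $A+B$ in place of one backward message symbol.

**Scheme 2: two stages on the cross pipes.** Node $k$ sends $A$ to $\tilde j$, which passes it to node $j$ in place of one backward message symbol. Node $j$ sends it to $\tilde k$. The two cross pipes have delivered one symbol.

The next three schemes obtain these gains without displacing backward messages.

**Scheme 3: Z-links with a backward neutralizing pipe.** Begin as in Scheme 1. On its neutralizing pipe, node $\tilde k$ sends $s=A+B+\tilde A$. Node $\tilde j$ adds $t=-B$, which node $j$ knows. Node $k$ receives $A+\tilde A$ and decodes $\tilde A$. Node $j$ receives $s$ and also computes $A+\tilde A$.

On the Z-link at $\tilde j$, node $k$ sends $u=A+\tilde A$ and node $j$ sends $v=F-(A+\tilde A)$. Then $\tilde k$ recovers $A$, and $\tilde j$ receives $F$.

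**Scheme 4: cross pipes with a backward aligning pipe.** Node $k$ sends $A$ to $\tilde j$. On its aligning pipe, node $\tilde k$ sends $s=\tilde A$. Node $\tilde j$ adds $t=A$, which node $k$ knows. Node $k$ receives $\tilde A$. Node $j$ receives $A+\tilde A$ and sends it on its cross pipe to $\tilde k$, which recovers $A$.

**Scheme 5: Z-links with backward cross pipes.** We nest $L$ two-stage exchanges. In step $i$, put $k=1$ for odd $i$ and $k=2$ for even $i$. Set $s_0=B_L=\tilde A_L=0$.

*First stage, $i=1,\dots,L$.* On the Z-link at $\tilde k$, node $j$ sends $u=B_i$ and node $k$ sends $v=A_i+s_{i-1}$. Node $\tilde k$ receives $y_i=A_i+B_i+s_{i-1}$. It sends $s_i=y_i+\tilde A_i$ on its cross pipe to node $j$, which plays the role of $k$ in the next step.

*Second stage, $i=L,\dots,1$.* We maintain the property that, at the start of step $i$, node $k$ knows

$$s_i-B_i=A_i+\tilde A_i+s_{i-1}.$$

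This holds for $i=L$. Node $k$ therefore decodes $\tilde A_i$. On the Z-link at $\tilde j$, it sends $u=A_i+\tilde A_i$, while node $j$ sends $v=F_i-(s_i-B_i)$. Node $\tilde k$ recovers $A_i$. Node $\tilde j$ receives $F_i-s_{i-1}$ and recovers $F_i$, because it formed $s_{i-1}$ itself.

If $i>1$, node $\tilde k$ also knows $B_{i-1}$ from the first stage. On its cross pipe it sends

$$y_i-A_i-B_{i-1}=B_i+s_{i-1}-B_{i-1}.$$

Node $j$ removes $B_i$, which establishes the property for step $i-1$.

Run this scheme together with its mirror image, so that each round uses both Z-links and both cross pipes. In $2L$ rounds they deliver $6L-2$ forward and $2L-2$ backward symbols. As $L\to\infty$, each direction gains one symbol per round.

**Combining the schemes.** Apply Scheme 5 to width $\min(w,\tilde x)$, and its reverse to width $\min(\tilde w,x)$. Serve the remaining forward Z-links, up to width $\tilde\nu$, by the backward neutralizing pipes (Scheme 3) and the unpaired backward cross pipe (Scheme 1). Serve the remaining forward pairs of cross pipes, up to width $\tilde\mu$, by Scheme 4. Do the same in the other direction. No width is used twice, and we obtain

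$$(b+\Delta,\ \tilde b+\tilde\Delta).\tag{2}$$

Forward Z-links and pairs of cross pipes of total width $w+x-\Delta$ remain unserved. Repeat the scheme for (2) many times, and run Schemes 1 and 2 on this width. Their first stage takes place in one repetition, their feedback travels as backward messages in the next, and their second stage follows in the one after. Either user's backward messages can be used. This moves (2) by $(\theta,-\theta)$ for any

$$0\le\theta\le\min(w+x-\Delta,\ \tilde b+\tilde\Delta).$$

The opposite trade is symmetric. The resulting points dominate the stated region. ∎

**Remarks on the schemes.** Schemes 1 and 2 are the weak and strong interference schemes of [3], with the one-for-one trade of [5]. Adding feedback to message symbols and neutralizing it, as in Schemes 3 and 4, comes from [7], [9]. Scheme 5 is a form of the retrospective decoding of [9]. What matters here is that these five schemes need only the components in the table, each of which forms a sum at just *one* receiver.

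## IV. The Gaussian Two-Way Interference Channel

### A. An Achievable Region

**Theorem 2.** *The region $\mathcal C$ contains every nonnegative pair with*

$$R\le\mathsf C-32,\qquad \tilde R\le\tilde{\mathsf C}-32,\qquad R+\tilde R\le\min(\mathsf D+\tilde{\mathsf D},\ \mathsf E+\tilde{\mathsf E})-64.$$

*Proof.* We realize each component by a coded stream. A stream with *attenuation* $\tau$ is multiplied by $2^{-\tau/2}$ before transmission. Its *level* at a receiver is the logarithm of its squared overall gain. Put

$$e_k=c_k-a_k,\qquad \sigma_k=(n_k-m_j)^+,\qquad \tau_k=(m_k-n_j)^+.$$

Node $k$ uses the following streams. Each is named by its width, except for the Z-link input $u_k$, whose width is $w$. Streams of width zero are omitted.

| Stream | Attenuation | Level at $\tilde k$ | Level at $\tilde j$ |
|---|---|---|---|
| $q_k$ | $m_k$ | $a_k$ | noise |
| $\gamma_k$ | $0$ | $n_k$ | $m_k$ |
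| $x_k$ | $n_k$ | noise | $m_k-n_k$ |
| $\nu_k$ | $\sigma_k$ | $n_k-\sigma_k$ (sum) | $m_k-\sigma_k$ |
| $\mu_k$ | $\tau_k$ | $n_k-\tau_k$ | $m_k-\tau_k$ (sum) |
| $u_k$ | $e_j$ | $n_k-e_j$ | $m_k-e_j$ (sum) |

"Noise" means that the overall gain has modulus at most one and the stream is not decoded. "Sum" means that node $j$ sends the second input, $t$ or $v_j$, from the same linear code, scaled to arrive at that receiver with the same complex gain.

The three sum levels are $\min(n_k,m_j)$, $\min(m_k,n_j)$ and $\min(m_k,a_j)$. Hence node $j$ never needs a scaling factor of modulus above one. At the other receiver, the codeword of $t$ is known and is subtracted. The codeword of $v_j$ has attenuation at least $m_j$, so it is noise there.

Call the widths *stackable with margin $\beta$* if each receiver can order the streams that it decodes so that the following holds: the running total of widths, up to and including any stream, is at most that stream's level minus $\beta$. A sum counts as one stream.

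**Claim 1** (proved in the Appendix). *Each direction has widths that are stackable with margin $0$, satisfy $b+w+x=\mathsf C$, and have the following properties.*

1. *If the direction is weak, then $b=\mathsf E$, $x=0$ and $w+\mu=\mathsf D-\mathsf C$. The Z-link sum comes first in both stacks.*
2. *If it is strong, then $b=\mathsf D$, $w=0$ and $x+\nu=\mathsf E-\mathsf C$.*
3. *If it is moderate, then $b=\mathsf C$ and $w=x=0$. We may choose to have either $\mu=\mathsf D-\mathsf C$ or $\nu=\mathsf E-\mathsf C$.*

*Each node sends at most five codewords. Each receiver sees at most two sums and at most two codewords treated as noise.*

In a moderate direction, choose $\nu=\mathsf E-\mathsf C$ if the other direction is weak, and $\mu=\mathsf D-\mathsf C$ otherwise. We show that $T=b+\tilde b+\Delta+\tilde\Delta$ satisfies

$$T\ge\min(\mathsf C+\tilde{\mathsf C},\ \mathsf D+\tilde{\mathsf D},\ \mathsf E+\tilde{\mathsf E}).\tag{3}$$

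If the directions have the same type, $b+\tilde b$ is already one of these three terms. Up to symmetry, three cases remain.

- Weak and moderate: $T=\mathsf E+\tilde{\mathsf C}+\min(\mathsf C-\mathsf E,\ \tilde{\mathsf E}-\tilde{\mathsf C})=\min(\mathsf C+\tilde{\mathsf C},\ \mathsf E+\tilde{\mathsf E})$.
- Strong and moderate: the same calculation holds with $\mathsf D$ in place of $\mathsf E$.
- Weak and strong: $T=\mathsf E+\tilde{\mathsf D}+\min(w,\tilde x+\tilde\nu)+\min(\tilde x,w+\mu)$. If $w\ge\tilde x$, this equals $\min(\mathsf C+\tilde{\mathsf C},\ \mathsf E+\tilde{\mathsf E})$. Otherwise it equals $\min(\mathsf C+\tilde{\mathsf C},\ \mathsf D+\tilde{\mathsf D})$.

Now create a margin. Mark the lowest 8 bits of width in each receiver's stack, or the whole stack if it is shorter. Shorten every stream by the larger of the amounts marked on it at the two receivers. In a weak direction, this changes the width of both Z-links to $(w-8)^+$.

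Every surviving stream has all 8 marked bits at or below it, so the new widths are stackable with margin 8. At most 16 bits are marked in each direction, and the loss in $2w$ is accounted for by the marks on the two Z-link sums. Hence each of $b$, $w$, $x$, $x+\nu$ and $w+\mu$ falls by at most 16.

At most one of $w,x$ is nonzero. Therefore $b+w+x$ falls by at most 32, each of $\Delta,\tilde\Delta$ by at most 16, and $T$ by at most 64. By (3), every pair in Theorem 2 satisfies the conditions of Theorem 1 for the new widths.

A scheme from Theorem 1 uses a fixed finite number of blocks. By Claim 2 below, all of them can be realized with total error probability tending to zero. Averaging over the random codes yields a deterministic code. ∎

**Claim 2.** *With these streams and margin 8, one block of the deterministic network can be realized in $N$ channel uses, with error probability tending to zero as $N\to\infty$, whatever its inputs are.*

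*Proof.* We use the averaging method for dithered linear codes; compare [10], [11]. Fix a large prime $p$. A stream of width $z$ has messages in $\mathbb F_p^{\ell}$, where $\ell=\lfloor Nz/\log p\rfloor$. Give it an independent uniform matrix $\Gamma\in\mathbb F_p^{\ell\times2N}$. The two inputs of a sum share their matrix. The codeword for $s$ is

$$\big[s\Gamma/p+\xi\big]\bmod 1\ \in\ [-\tfrac12,\tfrac12)^{2N}\subset\mathbb C^N,$$

where every codeword has its own independent uniform dither $\xi$. Matrices and dithers are drawn afresh in each block.

The transmitted codewords are independent, uniform on the cube, and independent of the matrices. Each has power $1/6$ per complex symbol, so each node has average power at most $5/6$. A node whose block energy would exceed $N$ stays silent. This event has vanishing probability and is counted as an error.

After subtracting known codewords, a receiver sees its decoded streams plus noise of power at most $1+2/6$. For an ordinary stream, the candidate for a message is its codeword. For a sum with dithers $\xi,\xi'$, the candidates for message $s$ are the $4^N$ points of $[-1,1)^{2N}$ congruent to $s\Gamma/p+\xi+\xi'$ modulo one.

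The receiver looks for a unique message tuple having candidates whose superposition lies within squared distance $1.5N$ of the received vector. By the law of large numbers, the true tuple passes with probability tending to one.

Consider a wrong tuple. Let $i$ be the last stream in the stack on which it is wrong, and let $\lambda$ be the level of that stream. For each $i$ there are at most $2^{N(\lambda-8)}$ such tuples. Each has at most $16^N$ choices of candidates for the other streams.

Condition on the transmitted codewords, the noise and all matrices other than $\Gamma_i$. Modulo one, the candidate for stream $i$ is then uniform on a translate of $(p^{-1}\mathbb Z/\mathbb Z)^{2N}$. To pass, it must lie in a fixed ball of squared radius $1.5N2^{-\lambda}$.

Surround each grid point by a cube of side $1/p$. The probability of passing is at most the volume of the ball with its radius enlarged by $\sqrt{2N}/(2p)$. If $p$ is large enough for the given levels, the enlarged squared radius is at most $1.8N2^{-\lambda}$. The volume is then at most $(1.8\pi e\,2^{-\lambda})^N$. The union bound for stream $i$ gives

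$$2^{N(\lambda-8)}\,16^N\,(1.8\pi e\,2^{-\lambda})^N=(1.8\pi e/16)^N\longrightarrow0.\qquad∎$$

**Remarks on the scheme.** Every forwarded symbol has first been decoded as a field element, so the loss does not depend on the depth $L$ of Scheme 5. Each sum is aligned at only one receiver, which is possible for any phases. Joint decoding lets streams overlap in level, and this keeps their number bounded.

### B. An Outer Bound

**Theorem 3.** *Every $(R,\tilde R)\in\mathcal C$ satisfies*

$$R\le\mathsf C+\log10,\qquad \tilde R\le\tilde{\mathsf C}+\log10,\tag{4}$$

$$R+\tilde R\le\mathsf D+\tilde{\mathsf D}+4,\tag{5}$$

$$R+\tilde R\le\mathsf E+\tilde{\mathsf E}+4\log5.\tag{6}$$

*Proof.* As in [3], use the noisy cross signals

$$S_k=g_{jk}X_k+Z_j,\qquad \tilde S_k=\tilde g_{jk}\tilde X_k+\tilde Z_j .$$

A signal without a time index now denotes the whole sequence of length $N$. Let $\eta=N\log\pi e$, and let $\epsilon_N\to0$ collect the Fano terms.

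*Proof of (4).* Put $\Omega=(\tilde W_1,\tilde W_2,\tilde Z_1,\tilde Z_2)$. Then

$$\begin{aligned}
N(R-\epsilon_N)&\le I(W_2;Y_2\mid\Omega)+I(W_1;Y_1,Y_2\mid W_2,\Omega)\\
&=h(Y_2\mid\Omega)+h(Y_1\mid Y_2,W_2,\Omega)-2\eta\\
&\overset{(a)}\le\sum_t\big[h(Y_{2t})+h(Y_{1t}\mid X_{2t},S_{1t})\big]-2\eta\\
&\overset{(b)}\le N(d_2+a_1+\log10).
\end{aligned}$$

Step (a) holds because $(\Omega,W_2,Y_1^{t-1},Y_2^t)$ determines $X_{2t}$ and $S_{1t}$. Step (b) is Claim 3 below. Exchanging the users and the directions gives (4).

*Proof of (5).* The variables $(\tilde W_1,W_2,Y_1^{t-1},\tilde Y_2^{t-1})$ determine $X_{2t}$ and $\tilde X_{1t}$. Hence, by Claim 3,

$$\begin{aligned}
N(R_1+\tilde R_2-\epsilon_N)&\le I(W_1,\tilde W_2;Y_1,\tilde Y_2\mid\tilde W_1,W_2)\\
&\le\sum_t\big[h(Y_{1t}\mid X_{2t})+h(\tilde Y_{2t}\mid\tilde X_{1t})\big]-2\eta\\
&\le N(n_1+\tilde n_2+2).
\end{aligned}$$

Add the corresponding bound on $R_2+\tilde R_1$.

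*Proof of (6).* Write $M_k=(W_k,\tilde W_k)$, $\mathbf S_k=(S_k,\tilde S_k)$ and $\mathbf S=(\mathbf S_1,\mathbf S_2)$. Put

$$\Phi_k=\sum_t\big[h(Y_{kt}\mid S_{kt})+h(\tilde Y_{kt}\mid\tilde S_{kt})\big].$$

Give $\mathbf S_1$ to both nodes of the first pair. Then

$$\begin{aligned}
N(R_1+\tilde R_1-\epsilon_N)&\le I(W_1;Y_1,\mathbf S_1\mid\tilde W_1)+I(\tilde W_1;\tilde Y_1,\mathbf S_1\mid W_1)\\
&\overset{(a)}\le\Phi_1+2\eta+h(\mathbf S_1)-h(Y_1,\mathbf S_1\mid M_1)-h(\tilde Y_1,\mathbf S_1\mid M_1)\\
&\overset{(b)}\le\Phi_1+2\eta+I(\mathbf S_1;M_1)-h(Y_1,\tilde Y_1,\mathbf S_1\mid M_1)\\
&\overset{(c)}\le\Phi_1+2\eta+I(\mathbf S;M_1\mid M_2)-h(\mathbf S\mid M_1)\\
&\overset{(d)}=\Phi_1-2\eta+h(\mathbf S\mid M_2)-h(\mathbf S\mid M_1).
\end{aligned}$$

Here (a) is Claim 4, and (b) uses $I(Y_1;\tilde Y_1\mid\mathbf S_1,M_1)\ge0$. Step (c) uses the independence of $M_1,M_2$ and Claim 5. Step (d) is also Claim 5.

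When we add the bound for the second pair, the last two terms cancel. Claim 3 then gives (6). ∎

**Claim 3.** *The following bounds hold, as do their backward versions:*

$$\sum_t h(Y_{kt})-\eta\le N(d_k+\log5),\qquad \sum_t h(Y_{kt}\mid X_{jt})-\eta\le N(n_k+1),$$

$$\sum_t h(Y_{kt}\mid X_{jt},S_{kt})-\eta\le N(a_k+1),\qquad \sum_t h(Y_{kt}\mid S_{kt})-\eta\le N(c_k+\log5).$$

*Proof.* Let $\rho=g_{kk}g_{jk}^*/(1+\mathsf{INR}_k)$. Then

$$Y_k-\rho S_k=\frac{g_{kk}X_k}{1+\mathsf{INR}_k}+g_{kj}X_j-\rho Z_j+Z_k .$$

The current noises are independent of the current inputs. For any correlation between the inputs, the time-averaged powers of $Y_k$, $Y_k-g_{kj}X_j$, $Y_k-g_{kj}X_j-\rho S_k$ and $Y_k-\rho S_k$ are therefore at most

$$1+2\mathsf{SNR}_k+2\mathsf{INR}_j,\quad 1+\mathsf{SNR}_k,\quad 1+\frac{\mathsf{SNR}_k}{1+\mathsf{INR}_k},\quad 1+2\mathsf{INR}_j+\frac{2\,\mathsf{SNR}_k}{1+\mathsf{INR}_k},$$

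respectively. These are at most $5\cdot2^{d_k}$, $2\cdot2^{n_k}$, $2\cdot2^{a_k}$ and $5\cdot2^{c_k}$. Apply the Gaussian maximum-entropy bound and Jensen's inequality. ∎

**Claim 4.** $h(Y_1,\mathbf S_1\mid\tilde W_1)+h(\tilde Y_1,\mathbf S_1\mid W_1)\le\Phi_1+2\eta+h(\mathbf S_1)$.

*Proof.* Expand the first entropy over time, in the order $\tilde S_{1t},S_{1t},Y_{1t}$. The conditioning determines $\tilde X_{1t}$, so

$$h(Y_1,\mathbf S_1\mid\tilde W_1)\le\eta+\sum_t\big[h(S_{1t}\mid\mathbf S_1^{t-1},\tilde S_{1t})+h(Y_{1t}\mid S_{1t})\big].$$

Expand the second in the order $S_{1t},\tilde S_{1t},\tilde Y_{1t}$. Now $X_{1t}$ is determined, so

$$h(\tilde Y_1,\mathbf S_1\mid W_1)\le\eta+\sum_t\big[h(\tilde S_{1t}\mid\mathbf S_1^{t-1})+h(\tilde Y_{1t}\mid\tilde S_{1t})\big].$$

The first terms of the two sums add up to $h(\mathbf S_1)$. ∎

**Claim 5.** $h(Y_1,\tilde Y_1,\mathbf S_1\mid M_1)=h(\mathbf S\mid M_1)$ *and* $h(\mathbf S\mid M_1,M_2)=4\eta$.

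*Proof.* We have $Y_1=g_{11}X_1+S_2$ and $\tilde Y_1=\tilde g_{11}\tilde X_1+\tilde S_2$. By induction on $t$, given $M_1$, the histories $(Y_1^{t-1},\tilde Y_1^{t-1})$ and $\mathbf S_2^{t-1}$ determine each other, and they determine $X_{1t}$ and $\tilde X_{1t}$. The chain rule gives the first identity term by term.

The same argument applies to the second pair. Thus $(M_1,M_2,\mathbf S^{t-1})$ determines all four inputs at time $t$, and only the four noises remain. ∎

### C. Capacity to Within 37 Bits

**Theorem 4.** *Let $\mathcal P\subset\mathbb R^2$ be the set defined by (1). For all channel gains,*

$$\big(\mathcal P-(32,32)\big)\cap\mathbb R_+^2\ \subseteq\ \mathcal C\ \subseteq\ \mathcal P+(5,5).$$

*The inner and outer regions therefore differ by a shift of 37 bits/s/Hz in each sum rate.*

*Proof.* The first inclusion is Theorem 2. The second follows from Theorem 3, since $\log10<5$ and $4<4\log5<10$. ∎

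In particular, if the eight link strengths grow in fixed proportion on a logarithmic scale, then (1) is exactly the generalized degrees-of-freedom region for the two sum rates.

### D. Comparison to Related Work

For symmetric links, $n_k=n$ and $m_k=m$, we have

$$\mathsf C=\max(2n-m,m),\qquad \mathsf D=2n,\qquad \mathsf E=2\max(n-m,m).$$

Then (1) is the deterministic region of [9]. Theorem 4 goes further in two ways: it holds for the noisy channel with arbitrary phases, and it needs no symmetry.

The deterministic result does not transfer by imitating the channel one bit level at a time. Such an imitation loses a constant per layer, and the number of interleaved layers grows as $m/n\to1$. Claim 1 replaces this by at most five codewords per node. On the converse side, (4) adapts the argument of [3], and (5) is a cut-set bound. The bound (6) is the Gaussian, asymmetric counterpart of the new bound of [9].

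If the backward direction consists of a single direct link, (1) says that a bit of feedback buys one bit of sum rate until $\mathsf C$ is reached. This agrees with [5], [6].

If the two directions have equal link strengths, the largest total rate in (1) is $2\min(\mathsf C,\mathsf D,\mathsf E)$. Even full interaction then adds at most a constant to the total rate, in every regime. This complements [8].

## V. Discussion and Conclusion

We have determined the trade-off between the two sum rates of the Gaussian two-way interference channel to within a constant. A weak direction falls short of its feedback capacity by $\mathsf C-\mathsf E$, and the other direction can supply up to $(\tilde{\mathsf E}-\tilde{\mathsf C})^+$ of this at no cost. A strong direction falls short by $\mathsf C-\mathsf D$, and the other can supply up to $(\tilde{\mathsf D}-\tilde{\mathsf C})^+$. Any further gain costs one backward bit per forward bit.

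We have not determined the four-dimensional region of the individual rates. The constant 37 has not been optimized.

## Appendix: Proof of Claim 1

Label the users of the direction so that $\mathsf C=a_1+d_2\le a_2+d_1$. Put $f_k=d_k-c_k$. We use

$$n_k-a_k=\min(n_k,m_k),\qquad \mathsf E-\mathsf C=e_1-f_2.$$

Widths not listed are zero. A stacking inequality is needed only for a stream of positive width. In every case, the counts of codewords, sums and noise terms can be read from the list of streams.

**Case 1: weak.** The inequality $\mathsf E<\mathsf C$ gives $e_j<f_k$ for both $k$. Hence $f_k>0$, so $d_k=n_k>m_j$ and $\tau_j=0$. If $a_j=0$, then $e_j=m_k\ge n_k-a_k\ge f_k$, a contradiction. Thus $a_k=n_k-m_k>0$ for both $k$, and our labelling gives $m_1\ge m_2$. Take

$$w=m_2-e_1-e_2,\qquad \mu_1=m_1-m_2+e_2,\qquad \mu_2=e_1,$$

$$q_1=a_1-w,\qquad q_2=c_2-m_1+e_1 .$$

Here $w=\mathsf C-\mathsf E>0$. The other widths are nonnegative because $a_1+e_1\ge m_2$ and $c_2\ge m_1$. Also $b=c_1+c_2=\mathsf E$ and $w+\mu=m_1=\mathsf D-\mathsf C$.

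| At $\tilde1$ | $u_2+v_1$ | $q_1$ | $\mu_2$ | $u_1$ | $\mu_1$ |
|---|---|---|---|---|---|
| level | $m_2-e_1$ | $a_1$ | $m_2$ | $n_1-e_2$ | $n_1$ |
| running total | $w$ | $a_1$ | $c_1$ | $a_1+m_2-e_2$ | $n_1$ |

The third column is valid because $\mu_2>0$ implies $c_1=m_2$. The fourth is valid because $m_2\le m_1$.

At $\tilde2$, start with $u_1+v_2$, whose level is $m_1-e_2\ge w$. Next place $q_2$ and $\mu_1$ in increasing order of their levels, $a_2$ and $m_1$. This is valid because

$$w+q_2\le a_2,\qquad w+\mu_1\le m_1,\qquad w+q_2+\mu_1=c_2=\max(a_2,m_1).$$

Finish with $u_2$ and $\mu_2$. Their running totals, $n_2-e_1$ and $n_2$, equal their levels.

**Case 2: strong.** The inequality $\mathsf D<a_k+d_j$ reads $(m_k-n_j)^+>\min(n_k,m_k)$, which forces $m_k>\mathsf D$. Thus $a_k=\sigma_k=0$ for both $k$, so the direction is not weak. Moreover $\mathsf C=m_1\le m_2$ and $\mathsf E=m_1+m_2$. Take

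$$\nu_k=n_k,\qquad x_k=m_k-\mathsf D.$$

At $\tilde k$, use the order $\nu_k,x_j,\nu_j$. The running totals $n_k$, $m_j-n_j$, $m_j$ equal the levels. We have $b=\mathsf D$, $x=\mathsf C-\mathsf D$ and $x+\nu=m_2=\mathsf E-\mathsf C$.

**Case 3: moderate, with $\mu=\mathsf D-\mathsf C$.** Now $f_2\le e_1$ and $\mathsf D-\mathsf C=n_1-a_1-\tau_1\ge0$. Also $\mathsf C\ge a_1+m_1\ge n_1$. Take

$$q_1=a_1,\qquad \gamma_1=\tau_1,\qquad \mu_2=(f_2-\tau_2)^+,\qquad \mu_1=\mathsf D-\mathsf C-\mu_2,$$

$$\gamma_2=\min(\tau_2,\ \mathsf C-n_1),\qquad q_2=\mathsf C-n_1-\gamma_2 .$$

If $\mu_2>0$, then $\tau_1=0$ and $e_1=m_2-a_1$. In that event,

$$a_1+\mu_2\le m_2-\tau_2\le n_1,\qquad \mathsf C-n_1\ge n_2-m_1\ge f_2>\tau_2.\tag{7}$$

The first chain shows that $\mu_1\ge0$, and the second that $\gamma_2=\tau_2$. The widths sum to $b=\mathsf C$.

| At $\tilde1$ | $q_1$ | $\mu_2$ | $\mu_1$ | $\gamma_1$ | $\gamma_2$ |
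|---|---|---|---|---|---|
| level | $a_1$ | $m_2-\tau_2$ | $n_1-\tau_1$ | $n_1$ | $m_2$ |
| running total | $a_1$ | $a_1+\mu_2$ | $n_1-\tau_1$ | $n_1$ | $n_1+\gamma_2$ |

The second column follows from (7). In the last, $\gamma_2>0$ implies $n_1+\tau_2=m_2$.

At $\tilde2$, start with $q_2$ and $\mu_1$ in increasing order of their levels, $a_2$ and $m_1-\tau_1$. We have $\mu_1\le n_1-a_1-\tau_1\le m_1-\tau_1$. If $q_2>0$, then $\gamma_2=\tau_2$, so

$$q_2=\mathsf C-d_1\le a_2,\qquad q_2+\mu_1=n_2-\tau_2-\mu_2\le n_2-f_2\le\max(a_2,\ m_1-\tau_1).$$

For the last inequality, $m_1-\tau_1=n_2$ if $\tau_1>0$, and $n_2-f_2=c_2$ otherwise.

Continue with $\mu_2,\gamma_2,\gamma_1$. Their running totals are $n_2-\gamma_2$, $n_2$ and $n_2+\tau_1$. These equal their levels $n_2-\tau_2$, $n_2$ and $m_1$ whenever the corresponding widths are positive.

**Case 4: moderate, with $\nu=\mathsf E-\mathsf C$.** If $\mathsf E=\mathsf C$, use Case 3. Otherwise $e_1>f_2$, so $c_1=m_2$. Also $c_2=m_1$, since $a_2>m_1$ would give $f_2=m_2\ge e_1$. Hence $\sigma_k=f_k$ for both $k$. Put

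$$r_2=\min(e_1,n_2),\qquad r_1=d_2-a_2-r_2 .$$

Then $f_2\le r_2\le n_2-a_2$, so $r_1\ge0$. Take

$$q_k=a_k,\qquad \gamma_1=\min(r_1,f_1),\qquad \nu_1=r_1-\gamma_1,$$

$$\gamma_2=f_2,\qquad \nu_2=r_2-f_2,\qquad x_2=e_1-r_2-\nu_1 .$$

We have $x_2\ge0$, because $r_2\le e_1$ and $r_1+r_2=d_2-a_2\le d_1-a_1=e_1+f_1$. Moreover $b=a_1+d_2=\mathsf C$ and $\nu=e_1-f_2=\mathsf E-\mathsf C$.

| At $\tilde1$ | $q_1$ | $\nu_1$ | $x_2$ | $\nu_2$ | $\gamma_2$ | $\gamma_1$ |
|---|---|---|---|---|---|---|
| level | $a_1$ | $n_1-f_1$ | $m_2-n_2$ | $m_2-f_2$ | $m_2$ | $n_1$ |
| running total | $a_1$ | $a_1+\nu_1$ | $m_2-r_2$ | $m_2-f_2$ | $m_2$ | $m_2+\gamma_1$ |

If $\nu_1$ or $x_2$ is positive, then $r_2=n_2<m_2$, so $a_2=0$ and $r_1=d_2-n_2$. This verifies the third column. It also verifies the second, since $\nu_1>0$ gives

$$a_1+\nu_1=\mathsf C-n_2-f_1\le n_1-f_1.$$

In the last column, $\gamma_1>0$ implies $m_2+f_1=n_1$.

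| At $\tilde2$ | $q_2$ | $\nu_2$ | $\nu_1$ | $\gamma_1$ | $\gamma_2$ |
|---|---|---|---|---|---|
| level | $a_2$ | $n_2-f_2$ | $m_1-f_1$ | $m_1$ | $n_2$ |
| running total | $a_2$ | $a_2+r_2-f_2$ | $m_1-\gamma_1$ | $m_1$ | $d_2$ |

Here $a_2+r_2\le n_2$. If $\nu_1>0$, then $\gamma_1=f_1$. If $\gamma_2>0$, then $d_2=n_2$. This verifies every column. ∎

## References

[1] C. E. Shannon, "Two-way communication channels," *Proc. 4th Berkeley Symp. Math. Statist. Probab.*, 1961.

[2] T. S. Han, "A general coding scheme for the two-way channel," *IEEE Trans. Inf. Theory*, 1984.

[3] C. Suh and D. Tse, "Feedback capacity of the Gaussian interference channel to within 1.7075 bits: the symmetric case," arXiv:0901.3580, 2009. See also "Feedback capacity of the Gaussian interference channel to within 2 bits," *IEEE Trans. Inf. Theory*, 2011.

[4] R. Etkin, D. Tse and H. Wang, "Gaussian interference channel capacity to within one bit," *IEEE Trans. Inf. Theory*, 2008.

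[5] A. Vahid, C. Suh and A. S. Avestimehr, "Interference channels with rate-limited feedback," *IEEE Trans. Inf. Theory*, 2012.

[6] A. Sahai, V. Aggarwal, M. Yuksel and A. Sabharwal, "Capacity of all nine models of channel output feedback for the two-user interference channel," *IEEE Trans. Inf. Theory*, 2013.

[7] C. Suh, I.-H. Wang and D. Tse, "Two-way interference channels," *Proc. IEEE ISIT*, 2012.

[8] Z. Cheng and N. Devroye, "Two-way networks: when adaptation is useless," *IEEE Trans. Inf. Theory*, 2014.

[9] C. Suh, J. Cho and D. Tse, "Two-way interference channel capacity: how to have the cake and eat it too," *IEEE Trans. Inf. Theory*, 2018.

[10] H.-A. Loeliger, "Averaging bounds for lattices and linear codes," *IEEE Trans. Inf. Theory*, 1997.

[11] B. Nazer and M. Gastpar, "Compute-and-forward: harnessing interference through structured codes," *IEEE Trans. Inf. Theory*, 2011.
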